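# Time correlations of a laser-cooled Bose gas across the condensation point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the two-time correlations of the ground-state amplitude of a one-dimensional, laser-cooled ideal Bose gas below, at and above the condensation temperature. The main result is a variational formula for the logarithm of the correlation at long times, proved with its exact leading constant at every temperature. It shows that phase diffusion fails near the transition. There the correlation decays as $\exp[-\frac38\Gamma_-t\,(2/\ln\Gamma_-t)^{1/3}]$, to leading order in the exponent, where $\Gamma_-$ is the cooling rate. For $N$ atoms at $T_c$ the final decay rate is $\frac38\Gamma_-(2/\ln N)^{1/3}$. On both sides of the transition we also obtain the whole correlation function, with error bounds uniform in time and atom number.

## I. Introduction

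Laser cooling offers a route to Bose–Einstein condensation in which no atoms need be lost. For an ideal gas in the Lamb–Dicke limit, Cirac, Lewenstein and Zoller [1] reduced the cooling dynamics to a master equation whose stationary state is the canonical ensemble. It is one of the simplest microscopic models in which a condensate and its thermal cloud evolve together at fixed atom number.

Felbinger, Santos, Wilkens and Lewenstein [2] calculated the temporal coherence of this condensate. Using the $P$-representation and eliminating the excited levels, they found that the phase diffuses at a rate inversely proportional to the condensate number, as in a laser [3]. Their calculation is approximate and assumes that nearly all atoms are condensed.

Phase diffusion has also been analyzed for interacting gases [4] and photon condensates [5]. In a different setting, McCulloch and co-workers [6] argued that rare, slowly filling voids make coherences decay subexponentially in lattice systems with a conserved charge. We know of no result for the model of Ref. [1] near or above its transition.

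The aim of this paper is to cover all temperatures. The thermal cloud relaxes slowly, and it can remain slightly too cold for a long time. The condensate is then larger and its phase more stable. Such histories are rare, but near the transition they dominate the correlation. The idea is related to that of Ref. [6], and the cost of a history is of Donsker–Varadhan type [7]. We compute this cost and prove matching bounds. All results are analytical.

In Sec. II we recall the model. In Sec. III we express the correlations through a positive operator. Section IV gives the correlation function on both sides of the transition, and Sec. V contains the main result. We conclude in Sec. VI. The longest estimate is proved in the Appendix.

## II. Model

Let $g_m$ annihilate an atom in trap level $m\ge0$, and let $n_m=g_m^\dagger g_m$ and $A_m=g_m^\dagger g_{m+1}$. The master equation of Refs. [1,2] is

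$$\dot\rho={\cal L}\rho=\sum_{m\ge0}(m+1)\big(\Gamma_-{\cal D}[A_m]+\Gamma_+{\cal D}[A_m^\dagger]\big)\rho ,\tag{1}$$

with ${\cal D}[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. We set $\Gamma_-=1$, $q=\Gamma_+/\Gamma_-\in(0,1)$ and $\epsilon=1-q$. The stationary state of $N$ atoms is $\rho_{st}=q^E/Z_N$, where $E=\sum_m mn_m$ and $Z_N=\prod_{j=1}^N(1-q^j)^{-1}$.

For a fixed integer $l$ with $1\le l<N$, we study

$$G_l(t)=\frac{\langle g_0^{\dagger l}(t)g_0^l(0)\rangle}{\langle g_0^{\dagger l}g_0^l\rangle}=\frac{{\rm Tr}[g_0^{\dagger l}e^{{\cal L}t}(g_0^l\rho_{st})]}{{\rm Tr}[g_0^{\dagger l}g_0^l\rho_{st}]}.\tag{2}$$

We write $M=N-l$ and $y_+=\max(y,0)$. The positive constants $C$ and $c$ depend only on $l$ and may change from line to line.

The distance from the transition is measured by

$$y=\epsilon(N-N_c),\qquad N_c=\sum_{m\ge1}\frac{q^m}{1-q^m}.\tag{3}$$

The inequalities $m\epsilon q^{(m-1)/2}\le1-q^m\le m\epsilon$ give

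$$\ln(1/\epsilon)\le\epsilon N_c\le\ln(2/\epsilon).\tag{4}$$

In Ref. [2] the critical temperature is defined by $q=\exp[-(T_c/T)(\ln N)/N]$. At fixed $T/T_c$ this means

$$y=(T_c/T-1)\ln N+\ln\ln N+O(1).\tag{5}$$

The phase diffusion coefficient of Ref. [2] is ${\cal K}=q/4\epsilon$. The corresponding decay rate of $G_l$ is $\gamma=l^2{\cal K}/(N-N_c)=l^2q/4y$.

## III. Occupation-number representation

### A. The generator

Let $\mathbb P$ be the law under which the $n_m$, $m\ge1$, are independent geometric variables with ratios $q^m$. Put $n_0=M-\sum_{m\ge1}n_m$. The $M$-atom configurations form the set $\Omega=\{n_0\ge0\}$, on which $\mathbb P\propto q^E$.

The inequalities preceding Eq. (4) give

$$\mathbb E n_m\le\frac1{m\epsilon},\qquad \mathbb E n_m^2\le\frac{2q}{(m\epsilon)^2},\qquad {\rm Var}\,n_0\le\frac{4q}{\epsilon^2}.\tag{6}$$

For nonnegative $n$ and $\theta$ one has $\mathbb Ee^{-\theta n}\le\exp(-\theta\mathbb En+\theta^2\mathbb En^2/2)$. Chernoff's bound therefore yields, for $j\ge0$ and $s>0$,

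$$\mathbb P\Big[\sum_{m>j}(\mathbb En_m-n_m)\ge s/\epsilon\Big]\le e^{-(j+1)s^2/8}.\tag{7}$$

On $\Omega$ define $u=[(n_0+1)\cdots(n_0+l)]^{1/2}$, $\Psi=\sqrt{\mathbb P}$ and $\phi=u\Psi$. Equation (7) with $j=0$ implies

$$\|\phi\|^2\le\|u^2\Psi\|\le C\,[(y_++1)/\epsilon]^l,\tag{8}$$

where norms and scalar products are those of $\ell^2(\Omega)$.

Let $e_m$ denote one atom in level $m$. Operators of the form $\sum_n\Psi(n)\psi(n)|n\rangle\langle n+le_0|$ keep this form under Eq. (1), which becomes $\dot\psi=-H\psi$. The operator $g_0^l\rho_{st}$ corresponds to $\psi\propto\phi$. Hence

$$G_l(t)=(\phi,e^{-Ht}\phi)/\|\phi\|^2.\tag{9}$$

To write $H$, consider the bond $(m,m+1)$ and a configuration $\xi$ of $M-1$ atoms. We abbreviate
$$a=\xi_m+1,\quad b=\xi_{m+1}+1,\quad\psi_-=\psi(\xi+e_m),\quad\psi_+=\psi(\xi+e_{m+1}).$$
The matrix element of $H$ joining these two configurations is $-\sqrt q\,(m+1)ab$ for $m\ge1$, and $-\sqrt q\,b\sqrt{a(a+l)}$ for $m=0$. The diagonal element is the average of the total jump rates out of $n$ and out of $n+le_0$. For real $\psi$, completing squares gives

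$$\begin{aligned}(\psi,H\psi)&={\cal B}+\sum_{m\ge1}{\cal E}_m,\qquad {\cal E}_m=(m+1)\sum_\xi ab\,(\sqrt q\,\psi_--\psi_+)^2,\\ {\cal B}&=\sum_\xi b\sqrt{a(a+l)}\,(\sqrt q\,\psi_--\psi_+)^2+(\psi,V\psi).\end{aligned}\tag{10}$$

Here ${\cal B}$ refers to the bond $(0,1)$, and

$$V=\tfrac12n_1v(n_0+1)+\tfrac q2(n_1+1)v(n_0),\qquad v(j)=(\sqrt{j+l}-\sqrt j)^2.\tag{11}$$

Note that $l^2/[4(j+l)]\le v(j)\le l^2/4j$.

Each jump changes $E$ by one, and at fixed $N$ the rates grow at most linearly in $E$. By Carleman's criterion, $H$ is essentially self-adjoint on vectors of finite support. Its off-diagonal elements are nonpositive, so $e^{-Ht}$ has nonnegative matrix elements. Direct substitution gives

$$H\Psi=V\Psi,\qquad H\phi=\tfrac l2(q-\epsilon n_1)\phi.\tag{12}$$

### B. Bounds valid for all parameters

From now on $\langle\cdot\rangle$ denotes an average with weight $\psi^2$, for normalized $\psi$. Define the decreasing function

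$$h(n)=\tfrac12\Big[\sqrt{\epsilon^2(n+l/2)^2+ql^2}-\epsilon(n+l/2)\Big].\tag{13}$$

Since $h(0)=lq/2$ and $|h'|\le\epsilon/2$, it satisfies the first of the following bounds for $n\ge0$. The second follows by rationalizing.

$$h(n)\ge\frac{lq-\epsilon n}2,\qquad h(n)\ge\frac{l^2q}{4(\epsilon n+l)}.\tag{14}$$

**Lemma 1.** *For normalized $\psi$, ${\cal B}\ge h(\langle n_0\rangle)$. Consequently $H\ge h(n_0+n_1)$ as operators.*

*Proof.* Let $\sigma=(1+q)/2$. Take angles $\alpha,\beta$ with $\sigma\sin(\alpha+\beta)=\sqrt q$ and $\sigma\cos(\alpha+\beta)=\epsilon/2$. Their difference $\vartheta=\alpha-\beta$ is free. The arithmetic–geometric mean inequality gives

$$2\sqrt{qa(a+l)}\,|\psi_+\psi_-|\le\sigma[a\cos^2\alpha+(a+l)\cos^2\beta]\psi_+^2+\sigma[a\sin^2\alpha+(a+l)\sin^2\beta]\psi_-^2 .$$

Multiply by $b$ and sum over $\xi$. In the $\psi_+$ terms $(a,b)=(n_0+1,n_1)$, and in the $\psi_-$ terms $(a,b)=(n_0,n_1+1)$. The diagonal part of ${\cal B}$ is $n_1(n_0+1+\frac l2)+q(n_0+\frac l2)(n_1+1)$. On subtraction the products $n_0n_1$ cancel, leaving

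$${\cal B}\ge\tfrac12\big[l\sqrt q\sin\vartheta-\epsilon\langle n_0-n_1+l/2\rangle(1-\cos\vartheta)\big].$$

Dropping $n_1$ and maximizing over $\vartheta$ proves the first claim. The second follows because the bond $(0,1)$ conserves $n_0+n_1$. ∎

Lemma 1, and Jensen's inequality applied with Eq. (12), give for all $N$, $q$ and $t$

$$e^{-lqt/2}\le G_l(t)\le e^{-h(M)t}.\tag{15}$$

### C. States with a colder cloud

Choose $0\le\delta\le1$ and an integer $1\le k\le1/\epsilon$. Let $\mathbb P_\delta$ be defined like $\mathbb P$, but with ratios

$$p_m=q^me^{-\epsilon\delta\tau_m},\qquad \tau_m=\max(0,\,k-|m-1-k|).$$

This cools the lowest levels and leaves $p_1=q$. The bounds (6) still hold. Put $\bar n=\mathbb E_\delta n_0$ and $z=\epsilon\bar n\ge y-l$. Let $\chi(n_0)$ equal $0$ below $\bar n/4$, equal $1$ above $\bar n/2$, and be linear in between.

**Lemma 2.** *If $z\ge C$, the vector $\psi=\chi\sqrt{\mathbb P_\delta}$ satisfies $\|\psi\|^2\ge1-C/z^2$ and*

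$$(\psi,H\psi)\le\frac{l^2q}{4z}\Big(1+\frac Cz\Big)+\frac{\delta^2}4e^{\epsilon\delta}(\ln k+C),\tag{16}$$

$$\psi^2\le Ce^{2k\delta}\,\phi^2/\|\phi\|^2\quad\text{pointwise}.\tag{17}$$

*Proof.* The norm estimate is Chebyshev's inequality.

For the potential, use $V\le l^2[n_1+q(n_1+1)]/8n_0$ and $\chi^2/n_0\le1/\bar n+4|n_0-\bar n|/\bar n^2$. Since $\mathbb E_\delta[n_1+q(n_1+1)]=2q/\epsilon$, Eq. (6) and the Cauchy–Schwarz inequality give $(\psi,V\psi)\le l^2q/4z+Cq/z^2$.

The other part of ${\cal B}$ comes only from the slope of $\chi$. It is at most
$$\frac{Cq}{\bar n}\,\mathbb E_\delta\big[(n_1+1)1_{n_0\le\bar n/2+1}\big]\le\frac{Cq}{z^2}.$$

For $1\le m\le2k$,
$${\cal E}_m\le(m+1)(e^{\epsilon\delta/2}-1)^2\,\mathbb E_\delta n_m\,\mathbb E_\delta(n_{m+1}+1)\le\frac{\delta^2e^{\epsilon\delta}}4\,\frac{1+(m+1)\epsilon}m ,$$
and ${\cal E}_m=0$ for $m>2k$. Summing proves Eq. (16).

Finally, $q^{m(1+\delta)}\le p_m\le q^m$ implies
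$$\mathbb P_\delta/\mathbb P\le\prod_{m\le2k}\frac{1-p_m}{1-q^m}\le(1+\delta)^{2k}.$$
Also $\chi^2\le(4/\bar n)^lu^2$, and $\|\phi\|^2\le C\bar n^l$ by Eq. (8). This proves Eq. (17). ∎

## IV. Two-time correlations on both sides of the transition

**Theorem 1.** *For all $N>l$, $0<q<1$ and $t\ge0$,*

$$|G_l(t)-e^{-\gamma t}|\le C/y\quad(y>0),\qquad |G_l(t)-e^{-lqt/2}|\le Ce^{y}\quad(y\le0).\tag{18}$$

The first estimate establishes the phase diffusion law of Ref. [2] without assuming a large condensate fraction. By Eq. (5), it covers every fixed $T<T_c$. The second shows that above the transition the coherence decays at a rate set by the single-atom heating rate $\Gamma_+$.

*Proof for $y>0$.* We may assume that $y$ is large. Let $\psi$ be the normalized vector of Lemma 2 with $\delta=0$, so that $z=y-\epsilon l$. Let $\mu$ be the spectral measure of $H/\gamma$ in $\psi$. Equation (16) gives $\int s\,d\mu\le1+C/y$.

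Put $x=\epsilon(n_0+n_1)+l$. Lemma 1 and Eq. (14) give $H\ge\gamma y/x$, and Eq. (6) gives $\langle x\rangle\le y+C$. Since inversion reverses operator inequalities,

$$\int\frac{d\mu}{1+s}\le\Big\langle\frac x{x+y}\Big\rangle\le\frac12+\frac{\langle x\rangle-y}{4y}\le\frac12+\frac Cy .$$

The identity $(s-1)^2/(s+1)=s-3+4/(1+s)$ now shows that

$$\int\frac{(s-1)^2}{s+1}\,d\mu\le\frac Cy,\qquad\Big|\int(s-1)\,d\mu\Big|\le\frac Cy .$$

For all $s,\tau\ge0$,
$$0\le e^{-s\tau}-e^{-\tau}+\tau e^{-\tau}(s-1)\le C\,\frac{(s-1)^2}{s+1}.$$
For $\frac12\le s\le2$ this is Taylor's theorem, and for other $s$ it is immediate. Therefore $|(\psi,e^{-Ht}\psi)-e^{-\gamma t}|\le C/y$.

It remains to replace $\psi$ by $\phi/\|\phi\|$. On $\Omega$ we have $|u\bar n^{-l/2}-1|\le C(\zeta+\zeta^l)$ with $\zeta=(|n_0-\bar n|+l)/\bar n$. Using Eq. (6) for $n_0\le\bar n$ and Eq. (7) for $n_0>\bar n$, we find that both $\chi\Psi$ and $\bar n^{-l/2}\phi$ lie within $C/y$ of $\Psi$ in norm. Hence $\|\psi-\phi/\|\phi\|\,\|\le C/y$, which completes this case.

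*Proof for $y\le0$.* Take $\psi=\phi/\|\phi\|$. In this state the probability of $n_1\ge j$ is $q^jW_{M-j}/W_M$, where

$$W_K=\sum_{i=0}^K\binom{i+l-1}{l-1}Z_{K-i}.$$

Because $Z_{K-1}/Z_K\le1-q^M$ for $1\le K\le M$, this probability is at most $(1-q^M)^j$. Thus $\langle n_1^2\rangle\le2q^{-2M}$.

The spectral theorem, the bound $|e^{-\lambda t}-e^{-\lambda_0t}|\le|\lambda-\lambda_0|/\lambda_0$ and Eq. (12) give

$$|G_l(t)-e^{-lqt/2}|\le\frac2{lq}\|(H-lq/2)\psi\|\le\sqrt2\,\epsilon q^{-N}.$$

Since $2\le N\le N_c\le q/\epsilon^2$, we have $\epsilon\le\frac12$ and $-\ln q\le\epsilon+\epsilon^2$. Equation (4) then gives $\epsilon q^{-N}\le Ce^y$. ∎

## V. Long-time decay at all temperatures

### A. The decay law

Theorem 1 says nothing at the transition, or once $G_l$ has fallen below the error in Eq. (18). To treat these cases, define

$$F(y,L)=\min_{x>0}\Big[\frac{l^2q}{4x}+\frac{(x-y)^2}{4L}\Big],\qquad\Lambda(y,L)=\min\Big\{\frac{lq}2,\,F(y,L)\Big\}.\tag{19}$$

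**Theorem 2.** *Let $t\ge1$ and $L=1+\ln\min(t,1/\epsilon)$. For every $\eta>0$ there is a number $D$, depending only on $\eta$ and $l$, such that*

$$\big|\ln G_l(t)+t\Lambda(y,L)\big|\le\eta\,t\Lambda(y,L)+C\tag{20}$$

*whenever $\max(L,y)\ge D$. This condition holds at all temperatures once $N$ and $t$ are large.*

Equation (20) is the central result of this paper. The first term in $F$ is the phase diffusion rate of a condensate of $x/\epsilon$ atoms. The second is the cost per unit time of keeping $(x-y)/\epsilon$ additional atoms in it. These atoms are drawn from the levels below $\min(t,1/\epsilon)$. The alternative $lq/2$ is the decay rate without a condensate.

For large $L$, minimization gives four regimes:

$$\Lambda\simeq\begin{cases}l^2q/4y,& y\gg L^{1/3},\\ \frac38\,(2l^4/L)^{1/3},&|y|\ll L^{1/3},\\ y^2/4L,& L^{1/3}\ll-y\le\sqrt{2lL},\\ lq/2,&-y\ge\sqrt{2lL}.\end{cases}\tag{21}$$

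Thus phase diffusion gives the correct long-time rate only when $y\gg L^{1/3}$. At any fixed $y$ and for $1\ll t\le1/\epsilon$,

$$\ln G_l(t)\simeq-\frac38\,t\,\Big(\frac{2l^4}{\ln t}\Big)^{1/3}.\tag{22}$$

In the limit $N\to\infty$ at fixed $y$, the decay is therefore slower than any exponential. The power $l^{4/3}$ replaces the $l^2$ of Gaussian phase diffusion.

At finite $N$ the rate $\lambda_l=-\lim_{t\to\infty}t^{-1}\ln G_l(t)$ exists, by Eq. (9). Theorem 2 gives $\lambda_l/\Lambda(y,1+\ln(1/\epsilon))\to1$ as $N\to\infty$, uniformly in $q$. At $T=T_c$, with units restored,

$$\lambda_1\simeq\frac38\,\Gamma_-\Big(\frac2{\ln N}\Big)^{1/3}.\tag{23}$$

The phase diffusion value there is $\Gamma_-/(4\ln\ln N)$, which is too large by a diverging factor.

We now prove Theorem 2. The symbol $o(1)$ refers to $D\to\infty$ and is uniform in all other parameters except $l$. If $y\ge\sqrt L$, then $y$ is large. If $y<L^2$, then $L$ is large and $q$ is close to $1$.

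The minimizer in Eq. (19) satisfies $x^2(x-y)=l^2qL/2$. Hence

$$\frac{l^2q}{4y+2l^2}\le F\le\frac{l^2q}{4y}\qquad(y\ge\sqrt L).\tag{24}$$

Moreover $-\partial_yF=l^2q/4x^2=(x-y)/2L$. Comparison with the two terms of $F$ gives, for $q\ge\frac12$,

$$0\le-\partial_y\ln F\le\min\Big(\frac1x,\frac2{x-y}\Big)\le CL^{-1/3}.\tag{25}$$

### B. Lower bound on the correlation

If $\Lambda=lq/2$, the bound is contained in Eq. (15). Suppose that $F<lq/2$. Equation (17), the positivity of the matrix elements of $e^{-Ht}$ and Jensen's inequality give

$$-\ln G_l(t)\le t\,(\psi,H\psi)/\|\psi\|^2+2k\delta+C$$

for the vectors of Lemma 2. If $y\ge\sqrt L$, we take $\delta=0$ and conclude by Eqs. (16) and (24).

If $y<\sqrt L$, let $x$ be the minimizer in Eq. (19). From $F<lq/2$ we get $x-y\le\sqrt{2lL}$, and hence $x\ge cL^{1/4}$. Choose

$$\delta=(x-y)/L=O(L^{-1/2}),\qquad k=\lfloor e^L/L^2\rfloor .$$

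Since $(e^s-1)^{-1}=s^{-1}+O(1)$ for $s>0$, we have for $m\le k$

$$\epsilon(\mathbb En_m-\mathbb E_\delta n_m)=\frac1m-\frac1{m+\delta(m-1)}+O(\epsilon).$$

The sum over $m\le k$ is $\delta L+O(1)$, and the higher levels contribute nonnegative amounts. Thus $z\ge x-C$, and Eq. (16) gives $(\psi,H\psi)\le(1+o(1))F$.

Finally $k\delta\le Ct/L^2=o(tF)$, because $F\ge cL^{-1/2}$ by Eq. (24) and monotonicity. This proves $-\ln G_l\le(1+o(1))t\Lambda+C$.

### C. Upper bound on the correlation

Let $H_*$ be $H$ with all bonds $m\ge m_*$ deleted. It conserves the number $M'$ of atoms in the levels $0,\dots,m_*$, and $H\ge H_*$. The following estimate is proved in the Appendix.

**Proposition.** *Let $L_*=\ln m_*$, and suppose that $m_*\le2/\epsilon$ and $\epsilon M'\le2L_*^2$. On states with this value of $M'$,*
$$H_*\ge(1-o(1))\,\Lambda(\epsilon M'-L_*,L_*)$$
*as $m_*\to\infty$, uniformly in $\epsilon$ and $M'$.*

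We may assume that $t\ge e^{-2y}$. Otherwise put $t'=e^{-2y}>t$. Equation (9) and Jensen's inequality give $G_l(t)\le G_l(t')^{t/t'}$. At both times $L\le1+2|y|$, so $F\ge y^2/4L>l/2$ and $\Lambda=lq/2$. The bound at $t'$ then implies the bound at $t$.

Choose $m_*=\min(\lceil16lt\rceil,\lceil1/\epsilon\rceil)$, so that $L_*=L+O(1)$. Define the exceptional set

$${\cal X}=\{n\in\Omega:\ \epsilon M'>y+L_*+2\}.$$

If $m_*\ge1/\epsilon$, this set is empty by Eq. (4). Otherwise Eq. (6) gives
$$\epsilon M'\le y+1+L_*+\epsilon\sum_{m>m_*}(\mathbb En_m-n_m),$$
and Eq. (7) gives $\mathbb P({\cal X})\le e^{-2lt}$.

Outside ${\cal X}$ we have $H_*\ge(1-o(1))\Lambda(y,L)$. For $y\ge L^2$ this follows from Lemma 1 and Eqs. (14) and (24). For $y<L^2$ it follows from the Proposition and Eq. (25). Since $H_*$ conserves $M'$,

$$H+\tfrac l2\,1_{\cal X}\ge\Lambda':=(1-o(1))\Lambda,\qquad\Lambda'\le l/2.\tag{26}$$

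If ${\cal X}$ is empty, we are done. In the remaining case $t<1/\epsilon$. By Eq. (12), the semigroups generated by $H$ and by $H+\frac l21_{\cal X}$ both decrease $\Psi$ pointwise. Duhamel's formula therefore gives

$$(\Psi,e^{-Ht}\Psi)\le e^{-\Lambda't}+\tfrac{lt}2\,\mathbb P({\cal X})\le Ce^{-\Lambda't}.$$

Put $u_*^2=C[(y_++L)/\epsilon]^l$. Then $\phi\le u_*\Psi+1_{\cal X}\phi$ pointwise. Also $\|1_{\cal X}\phi\|^2\le u_*^2e^{-lt}$, by Eq. (8) and the Cauchy–Schwarz inequality. Applying $e^{-Ht/2}$ and taking norms, we obtain

$$G_l(t)\le C\,u_*^2\,\|\phi\|^{-2}e^{-\Lambda't}.\tag{27}$$

For $y\ge L^2$, Chebyshev's inequality gives $\|\phi\|^2\ge c(y/\epsilon)^l$, so the prefactor is bounded.

For $y<L^2$, take $j=\lceil1/\epsilon\rceil$. Equation (4) and $e^{-y}\le\sqrt t<\epsilon^{-1/2}$ imply $j\le M$ and $q^{M-j}\le C\epsilon\sqrt t\ll1$. Hence

$$\mathbb P(n_0\ge j)=\prod_{i>M-j}(1-q^i)\ge e^{-C\sqrt t},\qquad\|\phi\|^2\ge\epsilon^{-l}e^{-C\sqrt t}.$$

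The logarithm of the prefactor in Eq. (27) is then at most $C\sqrt t$. This is $o(t\Lambda)$, because $\Lambda\ge c/L^2$ and $t\ge e^{L-1}$. Theorem 2 is proved. ∎

## VI. Conclusions

We have determined the ground-state time correlations of the master equation (1) without eliminating the thermal cloud. The results are the following.

- One variational formula, Eq. (20), gives the long-time decay at every temperature, with its exact leading constant.
- At the transition the decay is subexponential up to times of order $1/\epsilon$. The final rate scales as $(\ln N)^{-1/3}$.
- Outside a temperature window of relative width $O(1/\ln N)$, the whole correlation function is exponential up to the errors in Eq. (18).

These statements have three limitations.

- *The model.* We take Eq. (1) as given. Its realization requires negligible collisions and the Lamb–Dicke condition for the occupied levels, which is demanding at large $N$ [2].
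- *Slow convergence.* The critical laws are asymptotic in $\ln t$ and $\ln N$. They describe the tail of the correlation, and are not quantitative predictions for a few atoms.
- *The critical line shape.* When $y$ and $t$ are both of order one, we have the bounds (15) but have not determined the limiting function.

## Appendix: The cost of depleting the thermal cloud

We prove the Proposition. Here $L=\ln m_*$ is large, $y_*=\epsilon M'-L$, and

$$d=\lceil L^3\rceil,\qquad k_0=d^4,\qquad m_0=k_0d,\qquad R=\lceil1/(\epsilon m_0)\rceil,\qquad R'=1/(\epsilon L).$$

All bond sums are restricted to $m<m_*$. It suffices to consider $\psi\ge0$, because the off-diagonal elements of $H_*$ are nonpositive.

### 1. Separation of small and large condensates

We use the standard IMS localization formula [8]. Let $\theta(n_0)$ equal $0$ for $n_0\le R$, equal $\pi/2$ for $n_0\ge R'$, and be linear in $\ln n_0$ in between. Then $|\theta(a)-\theta(a-1)|\le C/(a\ln L)$.

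The sum of the energies of $\psi\cos\theta$ and $\psi\sin\theta$ exceeds that of $\psi$ by at most

$$\sum_\xi\sqrt q\,b\sqrt{a(a+l)}\,\psi_-\psi_+[\theta(a)-\theta(a-1)]^2\le\frac C{\ln^2L}\sum_\xi\frac ba(q\psi_-^2+\psi_+^2)\le\frac{C\,(\psi,V\psi)}{\ln^2L}.$$

This is a relative error $o(1)$. The first piece is supported on $n_0\le R'$. By Lemma 1 and Eq. (14), its energy per unit squared norm is at least $lq/2-1/2L$.

It remains to treat a normalized $\psi$ supported on $n_0\ge R$, and we may assume that $(\psi,H_*\psi)\le l$. With ${\cal E}_+=\sum_{m\ge1}{\cal E}_m$, we shall prove

$$\epsilon\langle n_0\rangle\le y_*+2\sqrt{L{\cal E}_+}+C\ln L.\tag{A1}$$

This suffices. Put $x=\epsilon\langle n_0\rangle+l$ and $y'=y_*+l+C\ln L$. Lemma 1 and Eqs. (14) and (A1) give

$$(\psi,H_*\psi)\ge\frac{l^2q}{4x}+\frac{(x-y')_+^2}{4L}\ge F(y',L),$$

and $F(y',L)=(1-o(1))F(y_*,L)$ by Eq. (25).

### 2. Preliminary estimates

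Define ${\cal E}_0$ by the same formula as the other ${\cal E}_m$. Then ${\cal E}_0\le{\cal B}$, so $\sum_{m\ge0}{\cal E}_m\le l$. For any function $\Theta(\xi)$, the Cauchy–Schwarz inequality gives

$$\Big|\sum_\xi\Theta\,(q\psi_-^2-\psi_+^2)\Big|\le\Big[\frac{{\cal E}_m}{m+1}\Big]^{1/2}\Big[2\sum_\xi\frac{\Theta^2}{ab}(q\psi_-^2+\psi_+^2)\Big]^{1/2}.\tag{A2}$$

Let
$$P=\sum_m(m+1)\langle n_{m+1}(n_m+1)\rangle,\qquad Q=\sum_m(m+1)\langle n_m(n_{m+1}+1)\rangle .$$
Summation by parts gives $Q-P\le M'$, and the triangle inequality gives $\sqrt P\le\sqrt{qQ}+\sqrt l$. Thus $\epsilon Q\le M'+l+2\sqrt{lQ}$, which implies $\epsilon^2Q\le CL^2$.

The symmetric forms ${\cal S}_m=\sum_\xi ab(\psi_--\psi_+)^2$ therefore obey

$$\sum_m(m+1){\cal S}_m\le2l+2\epsilon^2Q\le CL^2.\tag{A3}$$

### 3. The lowest levels

Let $f(j)=\ln\min(j,R)$ and $\Theta(a,b)=\sum_{i=1}^a[f(b+i)-f(i)]$. The function $\Theta$ vanishes if $a=0$ or $b=0$, and

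$$\Theta(n_m,n_{m+1}+1)-\Theta(n_m+1,n_{m+1})=f(n_m+1)-f(n_{m+1}+1).$$

It satisfies $0\le\Theta\le\sum_{i\le R}\ln(R/i)\le R$. It also satisfies $\Theta\le\ln\binom{a+b}a\le2\sqrt{ab}$, since
$$\binom{a+b}a=\sum_j\binom aj\binom bj\le\sum_j\frac{(ab)^j}{j!^2}\le e^{2\sqrt{ab}}.$$
Equation (A2) then gives

$$\langle f(n_m+1)-f(n_{m+1}+1)\rangle=\sum_\xi\Theta\,(\psi_-^2-\psi_+^2)\le\epsilon R+4\sqrt{{\cal E}_m/(m+1)}.$$

Sum over $m<m_0$. We have $f(n_0+1)=\ln R$ on the support of $\psi$, and $\epsilon Rm_0\le2$. The square roots sum to at most $\sqrt{l(1+\ln m_0)}$. Hence

$$\langle\ln(n_{m_0}+1)\rangle\ge\ln(1/\epsilon)-C\ln L.\tag{A4}$$

### 4. Local equilibrium in blocks

The next step adapts the one-block estimate of hydrodynamic limit theory [9]. Let $\kappa=\lceil1/(\epsilon m_*)\rceil\le3/(\epsilon m_*)$ and $\nu_m=n_m+\kappa$. Define

$$U_k=\sum_{m=kd}^{kd+d-1}\nu_m,\qquad T_k=U_k+U_{k+1},\qquad r_k=\frac{U_k-U_{k+1}}{T_k}.$$

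By averaging over blocks, there is a $k_1$ between $m_*/2d$ and $m_*/d-1$ with $\langle U_{k_1}\rangle\le CdL^2/(\epsilon m_*)$. Jensen's inequality and Eq. (A4) give

$$\sum_k\langle\ln(U_k/U_{k+1})\rangle\ge L-C\ln L.\tag{A5}$$

Here and below $k$ runs over $k_0\le k<k_1$.

Let $\Pi_k$ be the orthogonal projection that averages uniformly over all arrangements of atoms within blocks $k$ and $k+1$ together. It keeps their total and all other occupations fixed. We call this average the block mean, and put $\varrho_k=\|\psi-\Pi_k\psi\|$.

We use the following case of a theorem of Kim and Sau [10, Corollary 1.2]. On a finite connected graph, let a particle jump from $i$ to a neighbour $j$ at total rate $n_i(n_j+1)$. For any particle number, the spectral gap of this process equals that of one random walker.

The invariant measure of this process is uniform, and its Dirichlet form on a path is $\sum_m{\cal S}_m$, up to normalization. For $2d$ sites the gap is $4\sin^2(\pi/4d)\ge d^{-2}$. Thus $\varrho_k^2\le d^2\sum_m{\cal S}_m$, summed over the bonds inside the two blocks.

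Each such bond has $m+1\ge kd$ and belongs to at most two pairs of blocks. Equation (A3) therefore gives $\sum_kk\varrho_k^2\le CdL^2$. It follows that

$$\sum_k\varrho_k^2\le CL^2/d^3,\qquad\sum_k\varrho_k\le Cd^{1/2}L^{3/2}.\tag{A6}$$

Give the $j$th bond of the pair $k$ the weight $w_m=\min(j,2d-j)$, for $1\le j<2d$. Then
$$U_k-U_{k+1}=\sum_mw_m(n_m-n_{m+1}),\qquad\sum_mw_m=d^2 .$$
For a fixed bond, the weights from different pairs sum to at most $d$.

Set $Y_k=4T_k^{-2}\sum_mw_m\nu_m\nu_{m+1}$. Pointwise $0\le Y_k\le d$. The block mean of $Y_k$ is at most $1$, because exchangeable variables with a fixed sum have nonpositive covariance. Splitting $\psi$ into $\Pi_k\psi$ and its complement, we find for any function $\omega(T_k)\ge0$

$$\langle\omega Y_k\rangle^{1/2}\le\langle\omega\rangle^{1/2}+(d\max\omega)^{1/2}\varrho_k.\tag{A7}$$

### 5. Summation of the currents

Jumps inside the pair conserve $T_k$, so Eq. (A2) applies with $\Theta=ab/T_k$. The sum on its left side is the mean of $[n_m-n_{m+1}-\epsilon n_m(n_{m+1}+1)]/T_k$. Summing with the weights $w_m$ gives

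$$2\langle r_k\rangle\le\frac12\langle\epsilon T_kY_k\rangle+2\langle Y_k\rangle^{1/2}\Big[\frac1k\sum_m\frac{w_m}d\,{\cal E}_m\Big]^{1/2}.\tag{A8}$$

For the first term, note that $\epsilon T_k\le CL^2$ and $\sum_k\langle\epsilon T_k\rangle\le2\epsilon(M'-\langle n_0\rangle)+6$. Equations (A6) and (A7), with the triangle inequality in $k$, give

$$\frac12\sum_k\langle\epsilon T_kY_k\rangle\le\frac12\Big[\big(2\epsilon(M'-\langle n_0\rangle)+6\big)^{1/2}+\frac CL\Big]^2\le\epsilon(M'-\langle n_0\rangle)+C.$$

For the second term, the same equations give $\langle Y_k\rangle^{1/2}\le1+CL^{-2}$. We apply the Cauchy–Schwarz inequality in $k$, with $\sum_k1/k\le L$. Altogether,

$$2\sum_k\langle r_k\rangle\le\epsilon(M'-\langle n_0\rangle)+2\sqrt{L{\cal E}_+}+C.\tag{A9}$$

It remains to bound the difference
$$\Delta_k=\ln\frac{U_k}{U_{k+1}}-2r_k=\ln\frac{1+r_k}{1-r_k}-2r_k .$$
Its block mean vanishes by reflection. Since $|\ln(U_k/U_{k+1})|\le\ln(1+M'/d\kappa)\le CL$, we have $|\Delta_k|\le CL|r_k|^3$.

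Suppose that $J$ atoms are arranged uniformly in the pair. The number in the first block is then binomial with parameters $(J,p)$, where $p$ has the ${\rm Beta}(d,d)$ distribution. Since $T_k\ge J+2d$, the sixth-moment norm of $r_k$ is at most $C\sqrt J/T_k+C/\sqrt d\le C/\sqrt d$. The block mean of $\Delta_k^2$ is thus at most $CL^2/d^3$.

Expanding $\psi$ about $\Pi_k\psi$ and using Eq. (A6), we obtain

$$\sum_k|\langle\Delta_k\rangle|\le\sum_k\big(CLd^{-3/2}\varrho_k+CL\varrho_k^2\big)\le\frac{CL^{5/2}}d+\frac{CL^3}{d^3}\le C.\tag{A10}$$

Equations (A5), (A9) and (A10) combine to give

$$L-C\ln L\le\epsilon(M'-\langle n_0\rangle)+2\sqrt{L{\cal E}_+}.$$

This is Eq. (A1), and the Proposition follows. ∎
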